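\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\aa{\mathfrak{a}_0}
\def\ph{\varphi}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\one{\mathbf{1}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title{A Commutator Proof of the Central Limit Theorem\\ for Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Rademacher and Schlein for the ground state of a Bose gas in the Gross-Pitaevskii regime, with the same hypotheses and the same rate. One commutator estimate replaces the norm approximation of the ground state.
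\end{abstract}

\section{Introduction}

Let $\Lambda=\bR^3/\bZ^3$, and let $V\in L^3(\bR^3)$ be non-negative, spherically symmetric and compactly supported, with scattering length $\aa$. In the Gross-Pitaevskii regime, $N$ bosons in $\Lambda$ are described by
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}v(x_i-x_j),\qquad v(x)=N^2V(Nx),
\end{equation}
on the space $L^2_s(\Lambda^N)$ of symmetric wave functions. We write $E_N$ for the lowest eigenvalue and $\psi_N$ for the positive normalized ground state. It is unique, and therefore translation invariant.

For $p\in\Lambda^*=2\pi\bZ^3$ let $\ph_p(x)=e^{ip\cdot x}$, and set $\Lambda^*_+=\Lambda^*\setminus\{0\}$. With $Q=1-|\ph_0\rangle\langle\ph_0|$, the operator $\cN_+=\sum_jQ_j$ counts the particles outside the condensate. It is known from \cite{LY,LSY,LS,LS2,NRS} (see \cite[Section 1]{BBCS2} for this formulation on the torus) that $E_N/N\to4\pi\aa$ and that, for any sequence of unit vectors $\xi_N\in L^2_s(\Lambda^N)$,
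\begin{equation}\label{eq:LS}
N^{-1}\langle\xi_N,H_N\xi_N\rangle\to4\pi\aa\quad\Longrightarrow\quad N^{-1}\langle\xi_N,\cN_+\xi_N\rangle\to0 .
\end{equation}
This gives a law of large numbers for one-particle observables. Rademacher and Schlein \cite{RS} proved that the fluctuations are Gaussian, following work on mean-field dynamics in \cite{BKS,BSS}. Their theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $V$ be as above and let $O_1,\dots,O_k$ be bounded self-adjoint operators on $L^2(\Lambda)$. With $O_{j,m}$ denoting $O_j$ acting on particle $m$, put
\[
\cO_j=\frac1{\sqrt N}\sum_{m=1}^N\big(O_{j,m}-\langle\ph_0,O_j\ph_0\rangle\big).
\]
Let $h_j=QO_j\ph_0$ and define $\nu_j\in\ell^2(\Lambda^*_+)$ by
\[
\nu_j(p)=\wh h_j(p)\cosh\mu_p+\overline{\wh h_j(-p)}\sinh\mu_p,\qquad \mu_p=\frac14\log\frac{p^2}{p^2+16\pi\aa}.
\]
Suppose that the symmetric matrix $\Sigma$ with entries $\Sigma_{i,j}=\langle\nu_i,\nu_j\rangle$ for $i\le j$ is invertible. Then, for $g_1,\dots,g_k\in L^1(\bR)$ with $\wh g_j\in L^1(\bR,(1+|s|^3)ds)$,
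\begin{multline*}
\bigg|\langle\psi_N,g_1(\cO_1)\cdots g_k(\cO_k)\psi_N\rangle-\int_{\bR^k}g_1(\lambda_1)\cdots g_k(\lambda_k)\,\frac{e^{-\lambda\cdot\Sigma^{-1}\lambda/2}}{\sqrt{(2\pi)^k\det\Sigma}}\,d\lambda\bigg|\\
\le\frac C{N^{1/4}}\prod_{j=1}^k\int|\wh g_j(s)|\big(1+|s|^3\|O_j\|^3\big)\,ds,
\end{multline*}
where $C$ depends only on $k$ and $V$.
\end{theorem}

The statement in \cite{RS} has fourth powers in place of third powers, and so follows from this one. The proof there starts from the norm approximation of $\psi_N$ in \cite{BBCS}, and then follows the observables through four unitary maps. That approximation rests on a diagonalization of $H_N$ and on matching bounds for $E_N$ up to $o(1)$. The diagonalization has since been simplified in \cite{HST,Br}.

We do not diagonalize $H_N$ or approximate $\psi_N$. Our starting point is the following observation. If $[H_N,B]\approx-\varepsilon B$ with $\varepsilon>0$, then $B\psi_N\approx0$, because there is no spectrum below $E_N$. In Section \ref{sec:ann} we apply it to the Bogoliubov annihilation operators. In Section \ref{sec:proof} we show that the relation $B\psi_N\approx0$ yields a differential equation for the characteristic function, whose solution is the Gaussian.

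The only many-body input is the optimal condensation bound of \cite{BBCS2} (Proposition \ref{prop:BEC}), which is also an input of \cite{BBCS}. It controls only the first moment of $\cN_+$, and the energy only up to $O(1)$. In Appendix \ref{app} we derive it from \eqref{eq:LS}, so that the whole argument depends only on the leading order results quoted above.

\medskip

{\it Remark:} Several ideas are borrowed. The completion of squares in Lemma \ref{lm:squares} and in the appendix is a variant of the method of Brooks \cite{Br}; see also \cite{BBCO}. Adding a two-body term to an observable, to soften the potential in its commutator with $H_N$, is an idea from the dynamical problem \cite{P,BK}. Our correction $A_p$ plays the role of the cubic transformation of \cite{BBCS} and lives on the same length scale. Characterizing quasi-particles by their equation of motion is classical, and the use of a differential equation for the characteristic function goes back to Stein and Tikhomirov \cite{St,Ti}.

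\section{Approximate annihilation of the ground state}\label{sec:ann}

Let $a_r^*,a_r$ create and annihilate a particle in the state $\ph_r$, and set $b_p=N^{-1/2}a_0^*a_p$ for $p\in\Lambda^*_+$. Subscripts on one- and two-body operators indicate the variables on which they act. Thus $P_j=1-Q_j$ integrates out $x_j$, and we put $P_{ij}=P_iP_j$. We write $\one$ for the constant function of several variables and $\kappa=8\pi\aa$. Throughout this section $N$ is large, and $\xi,\zeta$ belong to $D(H_N)=H^2(\Lambda^N)\cap L^2_s(\Lambda^N)$. We use the norms
\[
\|\xi\|_+=\|(\cN_++1)^{1/2}\xi\|,\qquad\|\xi\|_*=\|(H_N-E_N+1)^{1/2}\xi\|.
\]
The following elementary bounds will often be used without mention:
\begin{equation}\label{eq:elem}
\|Q_1\xi\|+\|(1-P_{12})\xi\|\le\frac{C}{\sqrt N}\|\xi\|_+,\qquad\|b_p\xi\|,\ \|b_p^*\xi\|,\ \frac{\|\cN_+\xi\|}{\sqrt N}\le\|\xi\|_+ .
\end{equation}

\begin{proposition}[{\cite[Theorem 1.1]{BBCS2}}; see also Appendix \ref{app}]\label{prop:BEC}
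There is a constant $C$ such that $|E_N-\kappa N/2|\le C$ and $\|\xi\|_+\le C\|\xi\|_*$ for all large $N$ and all $\xi$.
\end{proposition}

We need some facts about two-body scattering. Let $f_0$ solve $(-2\Delta+V)f_0=0$ on $\bR^3$, with $f_0\to1$ at infinity. Then $0\le f_0\le1$ and $\int Vf_0=\kappa$. By Newton's theorem, $1-f_0\le\aa/|x|$ and $|\nabla f_0|\le\aa/|x|^2$, with equality outside a ball containing the support of $V$. Fix a smooth radial function $\vartheta$ equal to $1$ for $|x|\le1/8$ and to $0$ for $|x|\ge1/4$. For $N^{-1/2}\le\ell\le1$ define
\[
f(x)=f_0(Nx),\qquad\omega(x)=(1-f(x))\,\vartheta(x/\ell).
\]
We regard $v$, $vf$ and $\omega$ as functions on $\Lambda$. On the support of $v$ we have $f=1-\omega$, and
\begin{equation}\label{eq:scat}
-2\Delta\omega=vf-U,\qquad U(x)=N^{-1}\ell^{-3}U_0(x/\ell),\qquad U_0=2\aa\Delta\frac{\vartheta-1}{|x|}.
\end{equation}
Here $U_0\in C_c^\infty(\bR^3)$ is radial, $\int U_0=\kappa$ and $N\wh U(r)=\wh U_0(\ell r)$. Moreover, $|\omega|+|x||\nabla\omega|\le C/(N|x|)$, and $\omega$ vanishes for $|x|\ge\ell/4$. From these facts, and since $vf$ and $U$ are even,
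\begin{equation}\label{eq:bounds}
\|\omega\|_2\le\frac{C\ell^{1/2}}N,\qquad|\wh\omega(r)|\le\frac CN\min(\ell^2,|r|^{-2}),\qquad|N\wh{vf}(r)-\kappa|+|N\wh U(r)-\kappa|\le C\ell^2r^2 .
\end{equation}
On $L^2(\Lambda^2)$ let $\mathfrak h=-\Delta_x-\Delta_y+v(x-y)$. For $p\in\Lambda^*$, put $u_p(x,y)=\ph_p(x)+\ph_p(y)$ and $\chi_p=\omega(x-y)u_p$. By \eqref{eq:scat},
\begin{equation}\label{eq:chi}
\mathfrak h\chi_p=(v-U)u_p+\rho_p,\qquad\|\rho_p\|_2\le Cp^2\ell^{1/2}/N .
\end{equation}
Indeed, $\rho_p=p^2\chi_p-2\nabla\omega\cdot(\nabla_x-\nabla_y)u_p$ and $|(\nabla_x-\nabla_y)u_p|\le p^2|x-y|$. Both $\chi_p$ and $\rho_p$ have total momentum $p$, so they are orthogonal to $\one$ if $p\ne0$.

The first lemma identifies the short-scale structure of states with low energy.

\begin{lemma}\label{lm:squares}
Fix $\ell\in(0,1]$ independently of $N$. Let $\eta_r=\wh\omega(r)$, $c_r=a_r+\eta_ra^*_{-r}a_0^2$ and
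\[
\cD(\xi)=\sum_{r\ne0}r^2\|c_r\xi\|^2+\binom N2\big\|v_{12}^{1/2}(\xi-f_{12}P_{12}\xi)\big\|^2 .
\]
Then $\big|\langle\xi,(H_N-\kappa N/2)\xi\rangle-\cD(\xi)\big|\le C_\ell\|\xi\|_+^2$.
\end{lemma}

\begin{proof}
Set $n_r=\|a_r\xi\|^2$ and $m_r=\Re\langle\xi,a_r^*a_{-r}^*a_0^2\xi\rangle$. Then
\begin{align*}
\|c_r\xi\|^2&=n_r+2\eta_rm_r+\eta_r^2\big(\|a_0^2\xi\|^2+\|a_{-r}a_0^2\xi\|^2\big),\\
\tbinom N2\big\|v_{12}^{1/2}(\xi-f_{12}P_{12}\xi)\big\|^2&=\tbinom N2\langle\xi,v_{12}\xi\rangle-\sum_{r\in\Lambda^*}\wh{vf}(r)\,m_r+\frac12\|a_0^2\xi\|^2\int vf^2 .
\end{align*}
By \eqref{eq:scat}, $2r^2\eta_r=\wh{vf}(r)-\wh U(r)$ and $2\int|\nabla\omega|^2+\int vf^2=\kappa/N-\int U\omega$. Since $m_0=\|a_0^2\xi\|^2$, we find
\[
\cD(\xi)=\langle\xi,H_N\xi\rangle-\frac12\Big(\frac\kappa N+\int U\omega\Big)\|a_0^2\xi\|^2-\sum_{r\ne0}\wh U(r)m_r+\sum_{r\ne0}r^2\eta_r^2\|a_ra_0^2\xi\|^2 .
\]
We have $|\int U\omega|\le C_\ell N^{-2}$ and $\|a_0^2\xi\|^2=N^2\|\xi\|^2+O(N\|\xi\|_+^2)$. The last sum is at most $C\|\xi\|_+^2$ by \eqref{eq:bounds}. Finally, $|m_r|\le N\|a_r\xi\|\|a_{-r}^*\xi\|$ gives
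\begin{equation}\label{eq:pair}
\Big|\sum_{r\ne0}\wh U(r)m_r\Big|\le\sum_{r\ne0}|\wh U_0(\ell r)|\big(n_r+\|\xi\|^2\big)\le C_\ell\|\xi\|_+^2 .\qedhere
\end{equation}
\end{proof}

For the rest of this section, $\eta_r$ and $c_r$ are those with $\ell=1$. Lemma \ref{lm:squares} and Proposition \ref{prop:BEC} give
\begin{equation}\label{eq:apriori}
\sum_{r\ne0}r^2\|c_r\xi\|^2\le C\|\xi\|_*^2,\qquad\big\|v_{12}^{1/2}(\xi-f_{12}P_{12}\xi)\big\|\le\frac CN\|\xi\|_* .
\end{equation}
We combine the second bound with the observation that, for any $\Phi\in L^2(\Lambda^N)$,
\begin{equation}\label{eq:indep}
\|v_{1j}^{1/2}\Phi\|\le CN^{-1/2}\|\Phi\|\qquad\text{if $|\Phi|$ does not depend on $x_1$.}
\end{equation}

We can now derive the equation of motion of $b_p$.

\begin{lemma}\label{lm:comm}
Let $p\in\Lambda^*_+$ and $\ell=N^{-1/2}$. Define $T=|\one\rangle\langle\chi_p|$ on $L^2(\Lambda^2)$ and $A_p=N^{-1/2}\sum_{i<j}T_{ij}$. Then
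\begin{equation}\label{eq:A}
\|A_p\xi\|+\|A_p^*\xi\|\le CN^{-1/4}\|\xi\|_+ .
\end{equation}
Furthermore, $[H_N,b_p-A_p]=-(p^2+\kappa)b_p-\kappa b_{-p}^*+\cE_p$, where
\begin{equation}\label{eq:E}
|\langle\xi,\cE_p\zeta\rangle|\le CN^{-1/4}\big(\|\xi\|_*+p^2\|\xi\|\big)\|\zeta\|_* .
\end{equation}
The constant $C$ does not depend on $p$.
\end{lemma}

\begin{proof}
Since $\chi_p\in H^2(\Lambda^2)$, the operators $A_p,A_p^*$ preserve $D(H_N)$, as do $b_p,b_p^*$. From $\chi_p\perp\one$ we get
\begin{equation}\label{eq:T}
\|T_{12}\zeta\|\le\|\chi_p\|_2\|(1-P_{12})\zeta\|\le C\ell^{1/2}N^{-3/2}\|\zeta\|_+ .
\end{equation}
Put $\gamma=\sqrt N(N-1)$. As $\langle\xi,A_p\zeta\rangle=\frac\gamma2\langle\xi,T_{12}\zeta\rangle$, this proves \eqref{eq:A} for $A_p$. The same bound holds for the two parts of $A_p$ coming from $TQ_1Q_2$ and $T(1-Q_1Q_2)$. They lower $\cN_+$ by exactly two and one. The weight $(\cN_++1)^{1/2}$ can therefore be moved to their other side, which proves \eqref{eq:A} for $A_p^*$.

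Let $\beta=|\ph_0\rangle\langle\ph_p|$, so that $b_p=N^{-1/2}\sum_j\beta_j$ and $[-\Delta,\beta]=-p^2\beta$. Writing $T=T_{12}$, we have by symmetry
\[
\big\langle\xi,\big([H_N,b_p-A_p]+p^2b_p\big)\zeta\big\rangle=\gamma\big\langle\xi,\big([v_{12},\beta_1]-\tfrac12[\mathfrak h_{12},T]-(N-2)[v_{13},T]\big)\zeta\big\rangle .
\]
Now $\mathfrak h_{12}T=v_{12}T$, and \eqref{eq:chi} shows that, on symmetric functions,
\[
\tfrac12T\mathfrak h_{12}=P_2\beta_1(v_{12}-U_{12})+\tfrac12|\one\rangle\langle\rho_p|_{12}.
\]
The term $P_2\beta_1v_{12}$ cancels the corresponding part of $-\beta_1v_{12}$; this is the purpose of $A_p$. We are left with $\gamma\langle\xi,(I_1+\dots+I_5)\zeta\rangle$, where
\begin{gather*}
I_1=v_{12}\beta_1,\qquad I_2=-Q_2\beta_1v_{12},\qquad I_3=-P_2\beta_1U_{12},\\
I_4=\tfrac12|\one\rangle\langle\rho_p|_{12}-\big(\tfrac12v_{12}+(N-2)v_{13}\big)T,\qquad I_5=(N-2)Tv_{13}.
\end{gather*}
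We write $\simeq$ for equality up to an error of the size allowed in \eqref{eq:E}, and we use $\|\cdot\|_+\le C\|\cdot\|_*$ freely.

\medskip

{\it The term $I_1$.} The vector $\beta_1\zeta$ does not depend on $x_1$ and has norm at most $N^{-1/2}\|\zeta\|_+$. By \eqref{eq:apriori} and \eqref{eq:indep}, replacing $\xi$ by $f_{12}P_{12}\xi$ costs at most $C\gamma N^{-2}\|\xi\|_*\|\zeta\|_*$. Hence
\[
\gamma\langle\xi,I_1\zeta\rangle\simeq\frac{\gamma\kappa}N\langle P_{12}\xi,\beta_1\zeta\rangle\simeq\kappa\langle\xi,b_p\zeta\rangle .
\]
In the second step we dropped $P_{12}$ using \eqref{eq:elem}, at the cost $CN^{-1/2}\|\xi\|_+\|\zeta\|_+$.

\medskip

{\it The term $I_2$.} The modulus of $\beta_1^*Q_2\xi$ does not depend on $x_1$, and its norm is at most $N^{-1/2}\|\xi\|_+$. So we may replace $\zeta$ by $f_{12}P_{12}\zeta$ in the same way. We obtain
\[
\gamma\langle\xi,I_2\zeta\rangle\simeq-\gamma\,\wh{vf}(p)\langle\xi,\ph_{-p}(x_2)P_2P_1\zeta\rangle\simeq-\kappa\langle\xi,b_{-p}^*\zeta\rangle .
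\]
Here we first dropped $P_1$, using \eqref{eq:elem} for both $\xi$ and $\zeta$, and then applied \eqref{eq:bounds}.

\medskip

{\it The term $I_3$.} In momentum space,
\[
\gamma\langle\xi,I_3\zeta\rangle=-N^{-1/2}\sum_{r\in\Lambda^*}\wh U(r)\langle a_0^2\xi,a_{p-r}a_r\zeta\rangle .
\]
By \eqref{eq:elem} and \eqref{eq:bounds}, the terms $r=0$ and $r=p$ contribute
\[
-\big(\wh U(0)+\wh U(p)\big)\langle(N-1-\cN_+)\xi,b_p\zeta\rangle\simeq-2\kappa\langle\xi,b_p\zeta\rangle .
\]
In the other terms we insert $a_r=c_r-\eta_ra_{-r}^*a_0^2$. As $p\ne0$, the operators $a_{p-r}$ and $a^*_{-r}$ commute. With $|\eta_r|\le C/N$ this gives
\[
|\langle a_0^2\xi,a_{p-r}a_r\zeta\rangle|\le N\|\xi\|_+\|c_r\zeta\|+CN\|a_{-r}\xi\|\|a_{p-r}\zeta\| .
\]
We have $\sum_{r\ne0}|\wh U_0(\ell r)|^2/r^2\le C/\ell$. By Cauchy-Schwarz and \eqref{eq:apriori}, the sum over $r\ne0,p$ therefore contributes at most $C(N\ell)^{-1/2}\|\xi\|_*\|\zeta\|_*\simeq0$.

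\medskip

{\it The term $I_4$.} Since $\rho_p\perp\one$, the first part contributes at most
\[
\gamma\|\rho_p\|_2\|\xi\|\|(1-P_{12})\zeta\|\le Cp^2\ell^{1/2}\|\xi\|\|\zeta\|_+\simeq0 .
\]
From $\binom N2\|v_{1j}^{1/2}\xi\|^2\le\langle\xi,H_N\xi\rangle$ we have $\|v_{1j}^{1/2}\xi\|\le CN^{-1/2}\|\xi\|_*$. As $T\zeta$ does not depend on $x_1$, \eqref{eq:indep} and \eqref{eq:T} bound the second part by $C\gamma\|\xi\|_*\|T\zeta\|\le C\ell^{1/2}\|\xi\|_*\|\zeta\|_*\simeq0$.

\medskip

{\it The term $I_5$.} We must show that $|\langle T^*\xi,v_{13}\zeta\rangle|\le C\ell^{1/2}N^{-5/2}\|\xi\|_*\|\zeta\|_*$, where $T^*\xi=\chi_p(x_1,x_2)P_{12}\xi$. Integrating first over $x_2$ and then over $x_1$, we find
\[
\|v_{13}^{1/2}T^*\xi\|\le2\|\omega\|_2\|v\|_1^{1/2}\|\xi\|\le C\ell^{1/2}N^{-3/2}\|\xi\| .
\]
By \eqref{eq:apriori} we may thus replace $\zeta$ by $f_{13}P_{13}\zeta$. This leaves
\[
\int\overline{(P_{12}\xi)(x_3,y)}\,J(x_2,x_3)\,(P_{13}\zeta)(x_2,y)\,dx_2dx_3dy,\qquad J(x_2,x_3)=\int\overline{\chi_p(x_1,x_2)}\,(vf)(x_1-x_3)\,dx_1,
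\]
with $y=(x_4,\dots,x_N)$. Young's inequality gives $\|J\|_2\le C\ell^{1/2}N^{-2}$. Moreover $\iint J=0$, so the integral vanishes if $\xi,\zeta$ are replaced by $P_3\xi,P_2\zeta$. It is therefore bounded by $\|J\|_2(\|Q_3\xi\|\|\zeta\|+\|\xi\|\|Q_2\zeta\|)$, which is of the required size.

\medskip

The five terms add up to $-\kappa\langle\xi,(b_p+b^*_{-p})\zeta\rangle$, up to an error satisfying \eqref{eq:E}.
\end{proof}

The errors were of order $\ell^{1/2}$ and $(N\ell)^{-1/2}$, which explains both the choice of $\ell$ and the rate $N^{-1/4}$. The next proposition contains what we need from Bogoliubov theory.

\begin{proposition}\label{prop:ann}
Let $B_p=\cosh(\mu_p)b_p-\sinh(\mu_p)b_{-p}^*$. For every $\nu\in\ell^2(\Lambda^*_+)$,
\[
\Big\|\sum_{p\in\Lambda^*_+}\overline{\nu(p)}\,B_p\psi_N\Big\|\le CN^{-1/4}\|\nu\| .
\]
\end{proposition}

\begin{proof}
The vectors $B_p\psi_N$ have distinct total momenta and are thus orthogonal. So it suffices to prove $\|B_p\psi_N\|\le CN^{-1/4}$, uniformly in $p$. Write $c=\cosh\mu_p$, $s=\sinh\mu_p$ and $\varepsilon=(p^4+2\kappa p^2)^{1/2}$. The definition of $\mu_p$ implies
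\[
c(p^2+\kappa)+s\kappa=\varepsilon c,\qquad c\kappa+s(p^2+\kappa)=-\varepsilon s .
\]
Let $\wt B=B_p-cA_p+sA_{-p}^*$. Lemma \ref{lm:comm}, together with its adjoint for $-p$, gives
\[
[H_N,\wt B]=-\varepsilon B_p+c\,\cE_p+s\,\cE_{-p}^* .
\]
Hence $\xi=\wt B\psi_N$ satisfies
\[
(H_N-E_N+\varepsilon)\xi=\varepsilon(\wt B-B_p)\psi_N+(c\,\cE_p+s\,\cE_{-p}^*)\psi_N .
\]
We take the inner product with $\xi$ and apply \eqref{eq:A} and \eqref{eq:E}. Since $\|\psi_N\|_*=1$, $c\le C$, $|s|\le C/p^2$ and $1\le p^2\le\varepsilon\le Cp^2$, the number $Y=\|(H_N-E_N+\varepsilon)^{1/2}\xi\|$ obeys
\[
Y^2\le CN^{-1/4}\big(\|\xi\|_*+p^2\|\xi\|\big)\le CN^{-1/4}|p|\,Y .
\]
Thus $\|\xi\|\le Y/|p|\le CN^{-1/4}$. By \eqref{eq:A}, the same bound holds for $B_p\psi_N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a bounded operator $G$ on $L^2(\Lambda)$, let $\langle G\rangle=\langle\ph_0,G\ph_0\rangle$ and let $X(G)$ be the sum of its $N$ copies, divided by $\sqrt N$. Clearly $\|X(G)\|\le\sqrt N\|G\|$. We write $\psi=\psi_N$ and recall that $\|\psi\|_+\le C$. We will use the law of large numbers in the form
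\begin{equation}\label{eq:lln}
\big\|\big(N^{-1/2}X(G)-\langle G\rangle\big)\psi\big\|\le CN^{-1/2}\|G\| .
\end{equation}
To check it, we may assume $\langle G\rangle=0$. Then $G=|G\ph_0\rangle\langle\ph_0|+|\ph_0\rangle\langle G^*\ph_0|+QGQ$. As in \eqref{eq:elem}, each of the three terms contributes at most $\|G\|\|\psi\|_+$ to $\|X(G)\psi\|$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The main point is to show that, for all $s\in\bR^k$,
\begin{equation}\label{eq:char}
\Big|\langle\psi,e^{is_1\cO_1}\cdots e^{is_k\cO_k}\psi\rangle-e^{-s\cdot\Sigma s/2}\Big|\le CN^{-1/4}\Big(1+\sum_{j=1}^k|s_j|\|O_j\|\Big)^3 .
\end{equation}
Since $\Re\Sigma\ge0$, the left side is at most $2$, and we may assume that $N$ is large. Replacing $O_j$ by $s_j(O_j-\langle O_j\rangle)$ replaces $\nu_j$ by $s_j\nu_j$. So we may also assume that $s_j=1$ and $\langle O_j\rangle=0$. We set
\[
O=\sum_jO_j,\qquad\nu=\sum_j\nu_j,\qquad M=\sum_j\|O_j\|,\qquad\Gamma=\sum_{i<j}[O_i,O_j].
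\]

\medskip

{\it Step 1. The covariance.} We have $\sum_p\overline{\nu(p)}B_p=X(\Theta)$, with the one-particle operator
\[
\Theta=\sum_{p\in\Lambda^*_+}\overline{\nu(p)}\,\Big(\cosh\mu_p\,|\ph_0\rangle\langle\ph_p|-\sinh\mu_p\,|\ph_{-p}\rangle\langle\ph_0|\Big),\qquad\|\Theta\|\le CM .
\]
The definition of $\nu$ gives $\nu(p)\cosh\mu_p-\overline{\nu(-p)}\sinh\mu_p=\wh{O\ph_0}(p)$. Therefore
\begin{equation}\label{eq:dec}
O=\Theta+\Theta^*+QOQ,\qquad\langle[\Theta,O]\rangle=\|\Theta^*\ph_0\|^2-\|\Theta\ph_0\|^2=\|\nu\|^2 .
\end{equation}
In the expansion of $\langle\nu_i,\nu_j\rangle$, the terms containing $\cosh\mu_p\sinh\mu_p$ have a real sum. It follows that $2i\,\Im\langle\nu_i,\nu_j\rangle=2i\,\Im\langle h_i,h_j\rangle=\langle[O_i,O_j]\rangle$. Hence
\begin{equation}\label{eq:sigma}
\sigma:=\|\nu\|^2+\langle\Gamma\rangle=\sum_{i,j=1}^k\Sigma_{i,j},\qquad\Re\sigma\ge0 .
\end{equation}

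\medskip

{\it Step 2. Reduction to one particle.} For $t\in[0,1]$, let
\[
w_t=e^{itO_1/\sqrt N}\cdots e^{itO_k/\sqrt N},\qquad W_t=w_t^{\otimes N}=e^{it\cO_1}\cdots e^{it\cO_k}.
\]
Define $G_t$ by $\dot w_t=iN^{-1/2}G_tw_t$, so that $\dot W_t=iX(G_t)W_t$. Explicitly, $G_t$ is the sum over $j$ of $O_j$ conjugated by the first $j-1$ factors of $w_t$. Taylor's formula gives, in the operator norm on $L^2(\Lambda)$,
\begin{equation}\label{eq:taylor}
\Big\|G_t-O-\frac{it}{\sqrt N}\Gamma\Big\|+\Big\|w_t^*\Theta w_t-\Theta-\frac{it}{\sqrt N}[\Theta,O]\Big\|\le\frac{CM^3}N .
\end{equation}
Moreover, $\|w_t-1\|\le M/\sqrt N$ implies
\begin{equation}\label{eq:NW}
\|\cN_+^{1/2}W_t\psi\|=\sqrt N\,\|(Qw_t)_1\psi\|\le\sqrt N\|Q_1\psi\|+M\le C+M .
\end{equation}

\medskip

{\it Step 3. The differential equation.} Let $F(t)=\langle\psi,W_t\psi\rangle$. We write $\approx$ for equality up to $CN^{-1/4}(1+M)^3$. By \eqref{eq:taylor} and \eqref{eq:lln},
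\[
F'(t)\approx i\langle\psi,X(O)W_t\psi\rangle-t\langle\Gamma\rangle F(t).
\]
We split $O$ as in \eqref{eq:dec}. Proposition \ref{prop:ann} gives $\langle\psi,X(\Theta^*)W_t\psi\rangle\approx0$. By \eqref{eq:NW},
\[
|\langle\psi,X(QOQ)W_t\psi\rangle|\le MN^{-1/2}\|\cN_+^{1/2}\psi\|\,\|\cN_+^{1/2}W_t\psi\|\approx0 .
\]
For the remaining term we use the identity $X(\Theta)W_t=W_tX(w_t^*\Theta w_t)$. With \eqref{eq:taylor}, \eqref{eq:lln} and, once more, Proposition \ref{prop:ann}, we get
\[
\langle\psi,X(\Theta)W_t\psi\rangle\approx\langle\psi,W_tX(\Theta)\psi\rangle+it\langle[\Theta,O]\rangle F(t)\approx it\|\nu\|^2F(t).
\]
Altogether, $F'(t)\approx-t\sigma F(t)$. Since $F(0)=1$ and $\Re\sigma\ge0$,
\[
F(1)-e^{-\sigma/2}=\int_0^1e^{-\sigma(1-t^2)/2}\big(F'(t)+t\sigma F(t)\big)\,dt\approx0 .
\]
In view of \eqref{eq:sigma}, this proves \eqref{eq:char}.

\medskip

{\it Step 4. Fourier inversion.} We write $g_j(\lambda)=\int\wh g_j(s)e^{is\lambda}ds$ and integrate \eqref{eq:char} against $\prod_j\wh g_j(s_j)$. The error is as claimed, because $(1+\sum_jx_j)^3\le C\prod_j(1+x_j^3)$ for $x_j\ge0$. It remains to note that
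\[
\int\prod_j\wh g_j(s_j)\,e^{-s\cdot\Sigma s/2}\,ds=\int\prod_jg_j(\lambda_j)\,\frac{e^{-\lambda\cdot\Sigma^{-1}\lambda/2}}{\sqrt{(2\pi)^k\det\Sigma}}\,d\lambda,
\]
with the usual branch of the square root. For $\Re\Sigma>0$ this is the Gaussian Fourier formula. In general, apply it to $\Sigma+\epsilon$ and let $\epsilon\downarrow0$. Dominated convergence applies because $g_j,\wh g_j\in L^1$ and $\Re(\Sigma+\epsilon)^{-1}\ge0$.
\end{proof}

\appendix

\section{Optimal Rate of Condensation}\label{app}

For completeness, we deduce Proposition \ref{prop:BEC} from \eqref{eq:LS}. It suffices to show that, for some $c>0$ and all large $N$,
\begin{equation}\label{eq:goal}
E_N\le\kappa N/2+C,\qquad H_N\ge\kappa N/2+c\,\cN_+-C .
\end{equation}
We use pair states of the type introduced in \cite{LHY}, squares as in \cite{Br,BBCO}, and localization in $\cN_+$ as in \cite{LNSS,BBCS2}. From Section \ref{sec:ann} we need only \eqref{eq:elem}--\eqref{eq:chi}, \eqref{eq:indep} and Lemma \ref{lm:squares} with its proof, none of which relies on Proposition \ref{prop:BEC}. Here $\ell$ is small and independent of $N$, and $\eta_r$, $c_r$ are defined with this $\ell$.

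\medskip

{\it Step 1. Upper bound.} Let $\xi=\exp\big(-\frac12\sum_{r\ne0}\eta_ra_r^*a_{-r}^*a_0^2\big)\ph_0^{\otimes N}$; the exponential series is finite. The commutator of $a_r$ with the exponent commutes with the exponent, and so $c_r\xi=0$ for all $r\ne0$. By \eqref{eq:bounds},
\[
\|\cN_+^{1/2}\xi\|^2=\sum_{r\ne0}\eta_r^2\|a_{-r}^*a_0^2\xi\|^2\le C\ell^4\|\cN_+^{1/2}\xi\|^2+C\|\xi\|^2 .
\]
Thus $\|\xi\|_+\le C\|\xi\|$ if $\ell$ is small. For $r,r'\ne0$ we also get
\[
a_ra_{r'}\xi=-\delta_{r,-r'}\eta_ra_0^2\xi+\eta_r\eta_{r'}a_{-r}^*a_{-r'}^*a_0^4\xi .
\]
In position space this reads $Q_1Q_2\xi=(\wh\omega(0)-\omega_{12})P_{12}\xi+\Phi$, where, uniformly in $x_1,x_2$,
\[
\|\Phi(x_1,x_2,\cdot)\|\le CN\|\omega\|_2^2\|(\cN_++2)\xi\|\le CN^{-1/2}\|\xi\| .
\]
On the support of $v_{12}$ we then have $\xi-f_{12}P_{12}\xi=(P_1Q_2+Q_1P_2+\wh\omega(0)P_{12})\xi+\Phi$. With \eqref{eq:indep}, it follows that $\cD(\xi)\le C\|\xi\|^2$. Lemma \ref{lm:squares} now gives the first bound in \eqref{eq:goal}.

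\medskip

{\it Step 2. An auxiliary bound.} Let $n\in\{2,3\}$. If $G$ is a bounded operator on $L^2(\Lambda^n)$ which commutes with simultaneous translations and has $\langle\one,G\one\rangle=0$, then
\begin{equation}\label{eq:aux}
|\langle\xi,G_{1\dots n}\xi\rangle|\le CN^{-1}\|G\|\|\xi\|_+^2 .
\end{equation}
To see this, let $\pi_m$ project onto $Q_1+\dots+Q_n=m$. The part $(1-\pi_0)G(1-\pi_0)$ is controlled by \eqref{eq:elem}. We have $\pi_0G\pi_0=0$ by assumption, and $\pi_1G\pi_0=0$ by conservation of momentum. For $m\ge2$, the operator $\pi_mG\pi_0$ raises $\cN_+$ by $m$. Hence
\[
|\langle\xi,\pi_mG\pi_0\xi\rangle|\le C\|G\|\,\|Q_1Q_2(\cN_++1)^{-1/2}\xi\|\,\|\xi\|_+\le CN^{-1}\|G\|\|\xi\|_+^2 .
\]
The same applies to $G^*$, and \eqref{eq:aux} follows.

\medskip

{\it Step 3. Few excitations.} We claim that there is a $\delta>0$ such that
\begin{equation}\label{eq:few}
\langle\xi,H_N\xi\rangle\ge\kappa N/2+\langle\xi,\cN_+\xi\rangle-C
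\end{equation}
for all unit vectors $\xi$ in the spectral subspace $\cN_+\le\delta N$. We introduce a cutoff $K\ge2\pi$ and split $\langle\xi,\cN_+\xi\rangle=n_L+n_H$ into the contributions of $0<|r|\le K$ and $|r|>K$. A term is called negligible if its modulus is at most
\[
\big(C_K\ell^{1/2}+C_{K,\ell}\,\delta^{1/2}\big)\|\xi\|_+^2+C_{K,\ell}.
\]

Let $\Pi$ project onto the span of the $u_p$ with $|p|\le K$, including $p=0$, and let $S=\omega(x-y)\Pi$. By \eqref{eq:chi}, $\mathfrak hS=(v-U)\Pi+R$, where $R\one=0$ and $\|R\|+\|S\|\le C_K\ell^{1/2}/N$. Also $\|U\Pi\|\le C_\ell/N$. Put $\Psi=\xi+\sum_{j\ge2}S_{1j}\xi$. Expanding the two squares below, and using $v^{1/2}f\Pi=v^{1/2}(\Pi-S)$, we obtain the identity
\begin{equation}\label{eq:id}
\begin{split}
\langle\xi,H_N\xi\rangle={}&N\|\nabla_1\Psi\|^2+\tbinom N2\big\|v_{12}^{1/2}(\xi-f_{12}\Pi_{12}\xi)\big\|^2+\tbinom N2\Re\langle\xi,Z_{12}\xi\rangle\\
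&-N(N-1)(N-2)\langle\nabla_1S_{12}\xi,\nabla_1S_{13}\xi\rangle,
\end{split}
\end{equation}
with $Z=(2+S^*)(U\Pi-R)-\Pi vf\Pi$. We drop the second square and estimate the other terms.

Let $\wt\omega=|\omega|+|\nabla\omega|$, so that $\|\wt\omega\|_1\le C\ell/N$. For $\Phi\in L^2(\Lambda^3)$ we have the pointwise bound
\[
|S_{12}\Phi|+|\nabla_1S_{12}\Phi|\le C_K\,\wt\omega(x_1-x_2)\,\|\Phi(\cdot,\cdot,x_3)\|_2 .
\]
By Young's inequality, the operators $(\nabla_1S_{12})^*\nabla_1S_{13}$ and $S_{12}^*Q_1S_{13}$ therefore have norm at most $C_K\ell^2/N^2$. Both have zero expectation in $\one$. By \eqref{eq:aux}, the last term in \eqref{eq:id} is negligible. So is $K^2N\|Q_1(\Psi-\xi)\|^2$, whose diagonal terms add up to at most $K^2N^2\|S\|^2$. Using $-\Delta\ge\min(-\Delta,K^2)$, we conclude that, up to negligible terms,
\begin{equation}\label{eq:kin}
N\|\nabla_1\Psi\|^2\ge2\pi^2n_L+\tfrac12K^2n_H .
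\end{equation}

In $Z$, the term $2R$ is negligible by \eqref{eq:aux}, and $S^*(U\Pi-R)$ is negligible because its norm is at most $C_{K,\ell}N^{-2}$. By conservation of momentum, what remains is
\[
\Pi(2U-vf)\Pi+2Q_1Q_2UP_{12}+2Q_1Q_2U(\Pi-P_{12}).
\]
We bound the three contributions to \eqref{eq:id}, up to negligible terms.
\begin{itemize}
\item The first operator has eigenvalue $\kappa/N$ on $u_0$. On the other $u_p$ in the range of $\Pi$ its eigenvalue is $(2\kappa+O(K^2\ell^2))/N$, by \eqref{eq:bounds}. Moreover,
\[
\tbinom N2\|P_{12}\xi\|^2\ge\tbinom N2-N(n_L+n_H),\qquad(1-\delta)Nn_L\le\tbinom N2\|(\Pi-P_{12})\xi\|^2\le Nn_L .
\]
It therefore contributes at least $\kappa N/2+\kappa n_L-\kappa n_H$.
\item The second contributes $\sum_{r\ne0}\wh U(r)m_r$. By \eqref{eq:pair} and \eqref{eq:bounds}, this is at least $-\kappa n_L-\|U_0\|_1n_H$.
\item The third is negligible, since $N^2\|Q_1Q_2\xi\|\,\|U\Pi\|\,\|(1-P_{12})\xi\|\le C_\ell\,\delta^{1/2}\|\xi\|_+^2$.
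\end{itemize}
Adding \eqref{eq:kin}, we find, again up to negligible terms,
\[
\langle\xi,H_N\xi\rangle\ge\kappa N/2+2\pi^2n_L+\big(\tfrac12K^2-\kappa-\|U_0\|_1\big)n_H .
\]
Choosing first $K$ large, then $\ell$ small and finally $\delta$ small proves \eqref{eq:few}.

\medskip

{\it Step 4. Localization.} There is a $c>0$ such that, for large $N$, every unit vector $\xi$ in the subspace $\cN_+\ge\delta N/2$ satisfies
\begin{equation}\label{eq:many}
\langle\xi,H_N\xi\rangle\ge(\kappa/2+c)N\ge\kappa N/2+c\langle\xi,\cN_+\xi\rangle .
\end{equation}
Otherwise, as $E_N/N\to\kappa/2$, a subsequence would contradict \eqref{eq:LS}.

Choose smooth real functions with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ on $[0,1/2]$ and $\theta_1=0$ on $[1,\infty)$. For an arbitrary unit vector $\xi$, let $\xi^{(i)}=\theta_i(\cN_+/\delta N)\xi$ and let $\xi_m$ be the component with $\cN_+=m$. The kinetic energy commutes with $\cN_+$, and the potential energy $\cV$ changes it by at most two. Hence
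\begin{align*}
\Big|\langle\xi,H_N\xi\rangle-\sum_i\langle\xi^{(i)},H_N\xi^{(i)}\rangle\Big|&=\frac12\Big|\sum_{i,m,m'}\Big(\theta_i\big(\tfrac m{\delta N}\big)-\theta_i\big(\tfrac{m'}{\delta N}\big)\Big)^2\langle\xi_m,\cV\xi_{m'}\rangle\Big|\\
&\le\frac C{N^2}\sum_m\langle\xi_m,\cV\xi_m\rangle\le C\sum_{j=0}^2\|v_{12}^{1/2}\pi_j\xi\|^2 ,
\end{align*}
with the projections $\pi_j$ from Step 2 for $n=2$. By \eqref{eq:indep} and $\pi_2=1-\pi_0-\pi_1$, the right side is at most $CN^{-2}\langle\xi,H_N\xi\rangle+C/N$. Applying \eqref{eq:few} to $\xi^{(1)}$ and \eqref{eq:many} to $\xi^{(2)}$, we arrive at
\[
(1+CN^{-2})H_N\ge\kappa N/2+\min(c,1)\,\cN_+-C .
\]
This implies the second bound in \eqref{eq:goal}. \qed

\end{document}
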